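# An Almost-Quadratic Lower Bound for the Naming Game on the Complete Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

The *Naming Game* is a standard model of how a population agrees on a convention. In each interaction, a random speaker utters a random word of its vocabulary to a random listener. If the listener knows the word, both discard all their other words. Otherwise the listener learns it.

Since 2006, simulations and scaling arguments have indicated that $n$ agents with initially empty vocabularies reach consensus after about $n^{3/2}$ interactions. Whether this law is correct has remained open. The best previous rigorous result is a lower bound of $n^{3/2-o(1)}$.

We prove that the law is false: with high probability, consensus takes at least $n^2/\mathrm{polylog}\,n$ interactions. The reason is that, after an initial growth phase, the relative frequencies of all words stay frozen for that long. We do not prove a matching upper bound.

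## 1 Introduction

In consensus problems, anonymous agents must agree on one value through simple local exchanges. The *Naming Game* is a version in which the agents also create the values. It goes back to Steels [12], and we study the minimal form introduced by Baronchelli, Felici, Loreto, Caglioti and Steels [1].

Each of $n$ agents holds a vocabulary, initially empty. At each step a random speaker utters a uniformly random word of its vocabulary to a random listener, inventing a new word if it has none. If the listener knows the word, the interaction is a *success* and both agents keep only that word. Otherwise it is a *failure* and the listener adds the word. *Consensus* is reached when all agents hold the same single word.

The main quantitative claims of [1] are that the peak total memory and the number of interactions until consensus both scale as $n^{3/2}$. A later study [2] supports the second claim with further simulations and a heuristic that allows an extra factor $\log n$. This law is still the baseline in current work on conventions among language-model agents [6].

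Foxall [9] began the rigorous study of the game on the complete graph. He proved that consensus needs $n^{3/2-o(1)}$ interactions, and that $O(n\log n)$ interactions suffice once only two words remain. His analysis stops before vocabularies reach their peak size. It leaves open whether one word then takes over on the predicted time scale.

### Our results

We show that this does not happen. With high probability, consensus takes at least $n^2/\mathrm{polylog}\,n$ interactions, so no bound of the form $n^{2-\varepsilon}$ holds. Up to logarithmic factors, the game is thus no faster than the voter model, in which an agent remembers only the last word it heard. The prediction for the memory, in contrast, is correct up to such factors during the whole period we analyze.

Our argument resembles, in outline, the analysis of symmetry breaking in the Undecided-State Dynamics by Clementi et al. [4]. They confine the process to a regime where the number of undecided nodes stays in a fixed range. They estimate the variance and the drift of the bias in that regime, and they justify the confinement by *pruning* the transitions that leave it. In their setting, the two estimates force the bias to grow quickly.

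We estimate the same two quantities for the bias between two words, with vocabulary sizes playing the role of the number of undecided nodes. Here both estimates turn out to be small, and they give a lower bound.

The main difficulty is that the bias has no usable one-step drift formula. The influence of a vocabulary entry depends on the future of its holder, and an error of order $n^{-1/2+\varepsilon}$ per renewal of the vocabularies is already too large. We therefore condition on almost all of the near future, hiding only who passed each of the two words to whom. Given this information, the two words are almost exactly interchangeable.

### Further motivation and related work

**On the Naming Game.** Both [1] and [2] report that the measured consensus time deviates from a pure power law, and they tentatively describe the deviation as a log-periodic oscillation. Section 6 suggests another explanation. Our Section 4 sharpens the early-phase bounds of [9], and the idea of controlling successes through the most widespread word comes from that paper.

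**On other consensus dynamics.** With two words, an agent holding both is undecided, and the game is a three-state dynamics; see [3] for a comparison with a related language model. The variance-and-drift method of [4] builds on Doerr et al. [7]. Recent work treats 3-Majority and 2-Choices [11] and the Undecided-State Dynamics [5] with many opinions. In all these dynamics an agent stores at most one opinion.

**On the techniques.** Weighting individuals by their future contribution is Fisher's notion of reproductive value [8]. Treating selection as rare events in a neutral genealogy is the idea behind the ancestral selection graph [10]. Our mixing argument is a Doeblin minorization. We use these ideas, but no theorem from those works.

## 2 Preliminaries

We work in continuous time, as in [9]. Every ordered pair $(a,b)$ of distinct agents interacts at rate $1/(n-1)$, with $a$ speaking. Each agent thus speaks at rate 1 and listens at rate 1. An agent invents at most one word, so there are $n$ possible words, indexed by their inventors.

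| $a$ utters $v$ to $b$ | new $V_a$ | new $V_b$ |
|---|---|---|
| $v\notin V_b$ (failure) | $V_a$ | $V_b\cup\{v\}$ |
| $v\in V_b$ (success) | $\{v\}$ | $\{v\}$ |

*Table 1: The update rule for the vocabularies $V_a$ and $V_b$.*

Let $m_a=|V_a|$, let $N_v$ be the number of agents holding $v$, and put
$$\bar m=\frac1n\sum_a m_a=\frac1n\sum_v N_v,\qquad k_v=\sum_{a:\,v\in V_a}\frac1{m_a}.$$
Word $v$ is spoken at rate $k_v$. Agent $a$ speaks successfully at rate
$$g_a=\frac1{m_a}\sum_{v\in V_a}\frac{N_v-1}{n-1}.\tag{1}$$
In particular, successes occur at total rate at most $2\max_vN_v$.

We call each vocabulary entry a *copy*. In a failure, one copy is born at the listener. A success *resets* both agents: all their copies die, and a new copy of the spoken word is born in each. The spoken copy is the *parent* of the newborn ones. An agent is *intact* if it has never been reset.

Throughout, $n$ is large, $\ell=\ln n$, and all times lie in $[0,n]$. *With high probability* (w.h.p.) means with probability $1-n^{-\omega(1)}$, so polynomially many such events hold together.

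Let $Y$ be a counting process with intensity at most $n$. Write $Y(I)$ for its number of points in an interval $I$, and $\hat Y(I)$ for the integral of its intensity over $I$. W.h.p., for all $I$ simultaneously (see the Appendix),
$$|Y(I)-\hat Y(I)|\le \ell\sqrt{\hat Y(I)}+\ell^2,\quad\text{hence}\quad Y(I)\le2\hat Y(I)+2\ell^2,\quad \hat Y(I)\le2Y(I)+4\ell^2.\tag{2}$$
We apply (2) to processes indexed by agents, words, pairs of words, or copies in order of birth. There are polynomially many of these. For example, an agent that is not reset during an interval of length $d$ gains
$$d\pm(\ell\sqrt d+\ell^2+1)\ \text{ words.}\tag{3}$$

**Lemma 2.1.** *W.h.p., throughout $[0,n]$: (a) no copy is spoken more than $\ell^3$ times; (b) $\bar m\le4\sqrt n$.*

*Proof.* (a) By (3), a copy of age $d\ge10\ell^2$ lies in a vocabulary of size at least $d/2$. Its integrated speaking rate is therefore at most $10\ell^2+2\ell$. Now apply (2).

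(b) For each word, count its copies that die because their holder speaks successfully. By (1) and convexity, these $n$ processes have total intensity
$$\sum_am_ag_a=\sum_v\frac{N_v(N_v-1)}{n-1}\ge\bar m(\bar m-1),$$
which is at least $8n$ when $\bar m\ge3\sqrt n$. Consider an interval of length $d$ on which $\bar m\ge3\sqrt n$. By (2), at least $4nd-2n\ell^2$ copies die in it and at most $4nd+4\ell^2$ are born. So $\bar m$ rises by at most $3\ell^2$ during any such interval. ∎

### 2.1 The expected evolution of the process

This subsection is informal and is not used in the proofs.

Vocabularies grow at unit speed until they have about $\sqrt n$ words, when resets start to balance the growth. A typical word then has about $\sqrt n$ copies. These are replaced every $\sqrt n$ time units, a period we call a *generation*.

Consider the share of one word among the copies of two given words. In a generation, about $\sqrt n$ copies are resampled, so the share changes with *variance* about $n^{-1/2}$. The two words behave differently only when one of them is spoken to an agent that already holds one of them. This happens about once per generation, and it moves the share by about $n^{-1/2}$. So the *drift* per generation is also at most about $n^{-1/2}$. Both effects need about $\sqrt n$ generations, that is, time $n$, to become visible.

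## 3 Main results and the phases of the process

**Theorem 3.1 (Consensus time).** *There is an absolute constant $C$ such that, w.h.p., the Naming Game started from empty vocabularies does not reach consensus before time $n/\ln^Cn$, nor within its first $n^2/\ln^Cn$ interactions.*

**Theorem 3.2 (Plateau).** *There are an absolute constant $C$ and a time $t_0=t_0(n)\le\sqrt n$ such that, w.h.p., for all $t\in[t_0,\,n/\ln^Cn]$ and all words $v$,*
$$\frac{\sqrt n}{\ln^Cn}\le\bar m(t)\le4\sqrt n,\qquad N_v(t)\le\sqrt n\,\ln^Cn,\qquad\left|\frac{N_v(t)}{\bar m(t)}-\frac{N_v(t_0)}{\bar m(t_0)}\right|\le\frac1{\ln n}.$$

The results are asymptotic. Our constant $C$ is very large, and we have not tried to reduce it. We use the following parameters:
$$A=\ell^{140},\qquad t_*=\ell^4,\qquad s_0=n^{2/5},\qquad t_0=\sqrt n/A^{8},\qquad\eta=A^{-9},$$
$$L=t_0/2,\qquad M=A^{18}\sqrt n,\qquad\theta=\sqrt n/A^{47},\qquad R=A^{103}/\sqrt n,\qquad W=\lceil A^{151}\sqrt n\,\rceil.$$
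We write $\tilde O(f)$ for a quantity bounded by $A^cf$, with $c$ an absolute constant.

**Outline of the proofs.** The process passes through three phases.

- In *Phase I*, the interval $[0,t_*]$, no word gets more than $A$ copies (Lemma 4.1).
- In *Phase II*, the interval $[t_*,t_0]$, all words grow linearly in time (Lemma 4.2).
- *Phase III* starts at $t_0$ and lasts until some ratio $N_v/\bar m$ has moved by more than $\eta$.

During Phase III, vocabulary sizes and lifetimes are controlled up to powers of $A$ (Lemma 5.1). From these rough bounds we derive the drift and variance estimates of Section 2.1 for windows of length about $W$ (Lemma 5.6). Summing a pruned version of the increments then shows that Phase III cannot end early.

## 4 The growth of the vocabularies

Let $B_v(t)$ be the number of copies of $v$ born up to time $t$.

**Lemma 4.1 (Phase I).** *W.h.p., $B_v(t_*)\le A$ for every $v$.*

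*Proof.* Stop the process if some $B_v$ exceeds $\sqrt n$. Until then successes occur at rate $O(\sqrt n)$, so at most $n^{2/3}$ agents are reset by time $t_*$.

Give a newborn copy weight $m^{-1/2}$, where $m$ is the size of its holder's vocabulary just after the birth. The numbers $\Lambda_b(t)$ of times that the agents $b$ have listened are independent Poisson variables of mean $t$, and an intact agent has $m_b\ge\Lambda_b$. By Jensen's inequality,
$$\mathbf E\,(1+\Lambda_b(\lfloor t\rfloor))^{-1/2}\le\sqrt{2/(1+t)}.$$
Apply Hoeffding's inequality at integer times. Reset listeners and successes contribute only $O(n^{-1/3})$. So w.h.p. the expected weight created by any utterance at a time $t\le t_*$ is at most $\beta=2(1+t)^{-1/2}$. Stop also if this bound fails.

Fix $v$. Whenever the holder of a copy of $v$ listens while holding $m$ words, lower the copy's weight from $m^{-1/2}$ to $(m+1)^{-1/2}$. The decrease is at least $m^{-3/2}/4$. Dead copies keep their last weight. Let $\Phi$ be the total weight of the copies of $v$. Just after the invention of $v$ we have $\Phi\le2$.

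Each later jump of $\Phi$ has the form $U-D$, with $0\le U\le2$ and $0\le D\le1$. For $0<\alpha\le1/2$,
$$e^{\alpha(U-D)}-1\le(e^{\alpha U}-1)+(e^{-\alpha D}-1)\le2\alpha U-\alpha D/2.$$
Hence the expected rate of change of $e^{\alpha\Phi}$ is at most
$$\alpha e^{\alpha\Phi}\sum_{\text{living copies}}\Big(\frac{2\beta}m-\frac1{8m^{3/2}}\Big)\le\alpha e^{\alpha\Phi}\,8\beta^2\Phi=\alpha e^{\alpha\Phi}\,\frac{32\,\Phi}{1+t},$$
where we used $2\beta y-y^2/8\le8\beta^2$ with $y=m^{-1/2}$.

So $\exp\big(\tfrac12(1+t)^{-32}\Phi\big)$ is a supermartingale from the invention until the process is stopped. By the maximal inequality, w.h.p. $\Phi\le2\ell^2(1+t_*)^{32}$ up to time $t_*$. By (3), every weight is at least $(2t_*)^{-1/2}$. Thus $B_v\le A$, and the process is not stopped before $t_*$. ∎

Let $\lambda_v=\sum1/m_a$, where the sum is over the *intact* holders of $v$.

**Lemma 4.2 (Phase II).** *W.h.p., for every $v$:*

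*(a) $B_v(t)\le At$ for all $t\in[t_*,t_0]$;*

*(b) $O(A^{-15}n)$ agents are reset by time $t_0$;*

*(c) $|\lambda_v(t)-N_v(t_0)/t_0|\le A^{-13}$ for all $t\in[s_0,t_0]$.*

*Proof.* Put $\varepsilon=At_0^2/n=A^{-15}$. Let $t\in[t_*,t_0]$, and suppose that (a) holds for all words on $[t_*,t)$. Then every word $z$ has $B_z(t)\le2At$, and (2) gives $\int_0^tk_z=O(At)$. Successes occur at rate $O(At)$, so $O(\varepsilon n)$ agents are reset by time $t$.

An intact agent $a$ has at most $2t$ words. It is reset at rate at most $2At/(n-1)$ as a speaker, and at most $\sum_{z\in V_a}k_z/(n-1)$ as a listener. So its reset rate, integrated up to its first reset or time $t$, is $O(At^2/n)=O(\varepsilon)$.

Call a copy *irregular* if its holder is not intact just after its birth. An utterance creates irregular copies with probability $O(\varepsilon)$. By (2), word $v$ has had $O(\varepsilon At+\ell^2)$ irregular copies. By the previous paragraph and (2), the same bound holds for the number of its other copies that have died.

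Put $\gamma(t)=A(\varepsilon\ell^3+\ell/\sqrt t)$. Intact agents have $t(1+O(\ell/\sqrt t))$ words, so
$$\lambda_v(t)=B_v(t)/t+O(\gamma(t)),\qquad N_v(t)/t=B_v(t)/t+O(\gamma(t)).\tag{4}$$

By Lemma 2.1(a), the irregular copies of $v$ have $O(t\gamma(t))$ children in total. Intact agents speak $v$ at rate $\lambda_v$, and each such utterance creates exactly one copy unless it creates irregular ones. So (2) and (4) give
$$B_v(t)=F(t)+O(t\gamma(t)),\qquad\text{where}\quad F(t)=B_v(t_*)+\int_{t_*}^t\frac{B_v(r)}r\,dr.$$
Therefore $(F/t)'=(B_v-F)/t^2=O(\gamma(t)/t)$. Integrating, we get for $t_*\le s\le t$
$$B_v(t)/t-B_v(s)/s=O\big(A\varepsilon\ell^4+A\ell/\sqrt s\big).\tag{5}$$

With $s=t_*$, Lemma 4.1 gives $B_v(t)/t=O(A/\ell)$. So (a) cannot fail for the first time at $t$, which proves (a) and (b). With $s\ge s_0$ and $t=t_0$, equations (4) and (5) give (c). ∎

## 5 The persistence of symmetry

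Put $p_v=N_v(t_0)/\bar m(t_0)$. By Lemma 4.2 and (3), w.h.p. $\bar m(t_0)\ge t_0/2$, and so $p_v\le2A$. Let $w^*$ be a word with the most copies at time $t_0$. Since $\sum_vp_v=n$, we have $p_{w^*}\ge1$.

Phase III ends at the time
$$\zeta=\inf\{t\ge t_0:\ |N_v(t)/\bar m(t)-p_v|>\eta\text{ for some }v\}\wedge n.$$
Our goal is to show that $\zeta\ge n/\mathrm{polylog}\,n$. From now on we assume that no vocabulary is empty at time $s_0$. This event is determined at time $s_0$ and holds w.h.p.

### 5.1 The regime

**Lemma 5.1 (Phase III).** *W.h.p., at all times $t\in[t_0,\zeta)$:*

*(a) $N_v\le12A\sqrt n$ for every $v$;*

*(b) at most $n/A$ agents have fewer than $L$ words, $\bar m\ge0.9L$, and $N_{w^*}\ge L/2$;*

*(c) all vocabulary sizes and all ages of living copies are at most $M$.*

*Proof.* (a) We have $N_v\le(p_v+\eta)\bar m\le3A\cdot4\sqrt n$.

(b) By (3), an agent with fewer than $L$ words was reset in $(t-t_0,t]$. The bound in (a) also holds before $t_0$, so this interval contains $O(A\sqrt n\,t_0)=O(A^{-7}n)$ successes. The first two bounds follow, and $N_{w^*}\ge(1-\eta)\bar m$ gives the third.

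(c) Let $H=\{v:p_v\ge2\eta\}$. A word outside $H$ has at most $12\eta\sqrt n$ copies. By (b),
$$\sum_{v\notin H}k_v\le\frac nA+\frac{12\eta n\sqrt n}L=\frac{25n}A.$$
So every agent hears words of $H$ at rate at least $0.9$.

Fix an agent, and let $s$ be the later of $t_0$ and its last reset up to time $t$. At time $s$ it has at most $2t_0$ words. By (2), at each time $r\in[s+t_0,t]$ it has at most $4(r-s)$ words, and at least $(r-s)/2$ of them are in $H$. Every word of $H$ has at least $\eta\bar m\ge0.9\eta L$ copies. So by (1), during $[s+t_0,t]$ the agent speaks successfully at rate at least
$$\frac{\eta L}{10n}=\frac{A^{-17}}{20\sqrt n}.$$
It has no success there, so (2) gives $t-s-t_0\le80\ell^2A^{17}\sqrt n$. Thus its last reset, or time 0 if it is intact, lies at most $M/2$ time units back. With (3), this proves (c). ∎

Copies in small vocabularies are spoken much more often than the others. To isolate this effect, we give each utterance after time $s_0$ a type, *slow* or *quick*.

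- During $(s_0,t_0]$, an utterance is slow if and only if the speaker is intact.
- After $t_0$, an utterance by $a$ is slow with probability $\min\{1,m_a/L\}$, decided by an independent coin.

The *slow rate* of a copy is the rate at which it is spoken slowly. After $t_0$ it equals $1/\max\{m_a,L\}$. At any time $t>s_0$ it is at most $2/\min\{t,t_0\}$.

Let $\mathcal F_t$ be the history up to time $t$, including the coins. Let $Q(\sigma)$ consist of the copy $\sigma$ and its descendants through chains of quick utterances.

**Claim 5.2.** *W.h.p., before time $\zeta$:*

*(a) $|Q(\sigma)|\le A$ for every copy $\sigma$;*

*(b) any line of descent contains $\tilde O(1)$ copies born in any given subinterval of $(s_0,\zeta)$ of length at most $2W$.*

*Proof.* (a) Call a copy *restless* if it is irregular and born by time $t_0$, or if it is born after $t_0$ and its holder then has fewer than $L$ words. Only restless copies are ever spoken quickly, because intact agents have at least $L$ words at time $t_0$. The listener is uniform whatever the type of the utterance. So by Lemmas 4.2 and 5.1, each utterance creates restless copies with probability at most $2/A$.

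Let $U$ count the quick utterances of members of $Q(\sigma)$, and let $U'$ count those among them that create restless copies. Lemma 2.1(a) gives $U\le\ell^3(1+2U')$. Two applications of (2) give $U'\le8U/A+3\ell^2$. Hence $U\le8\ell^5$ and $|Q(\sigma)|\le1+2U\le A$.

(b) Let $\sigma$ be born at time $s>s_0$, and follow $\sigma$ and its descendants for a time $d(s)=\min\{s,t_0\}/(2A^2)$. Up to the moment their number exceeds $A^2$, their total slow rate integrates to at most 1. By (2), they make at most $3\ell^2$ slow utterances up to that moment. By (a), they then number at most $A(1+6\ell^2)<A^2$, so that moment never comes.

Consequently, a line of descent has at most $A^2$ births in any interval $[s,s+d(s)]$. The interval in the statement is covered by $\tilde O(1)$ intervals of this form. ∎

### 5.2 Hiding the parents

Fix two words $v\ne w$. Their copies are *marked*, and a marked copy $\sigma$ has *label* $x(\sigma)=1$ if it is a copy of $v$ and $x(\sigma)=0$ otherwise. We will eventually take $w=w^*$. As $w^*$ is random, the constructions below are made for every fixed pair.

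An utterance of a marked copy is *special* if the listener holds a marked copy. It is *hidden* if it is slow and not special. A hidden utterance is always a failure, and we also call the copy it creates hidden.

A *window* is an interval $(s,t]$ with $s\ge s_0$. Its *record* lists the time, type, speaker, spoken copy and listener of every utterance in it, with two qualifications:

- For a hidden utterance, it gives only the time, the listener, and the fact that the utterance is hidden.
- It identifies marked copies by holder and birth time, without their labels. At a special utterance, it does give the labels of the spoken copy and of the listener's marked copies.

Together with $\mathcal F_s$, the record determines the outcome of every interaction in the window. It therefore determines all vocabulary sizes, all slow rates, and the positions of the marked copies. For the time $r$ of a slow marked utterance, let $q_r$ be the distribution on the marked copies alive just before $r$ that is proportional to their slow rates.

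A marked copy is *involved* in a special utterance if it is spoken in it, held by its listener, or born in it. A copy born in the window is *exposed* if it is involved in a special utterance of the window, or is an ancestor of such a copy. Let $\mathcal G$ be the $\sigma$-field generated by $\mathcal F_s$, the record, and the parents of the exposed copies.

**Lemma 5.3 (Neutrality).** *Given $\mathcal G$, the parents of the unexposed hidden copies are independent, and the parent of the one born at time $r$ has law $q_r$.*

*Proof.* Condition on $\mathcal F_s$. A trajectory in the window is specified by its record and by the parents of its hidden copies. A record and a choice of parents form a possible trajectory exactly when the labels inherited along the lines of descent agree with the labels written in the record. Call this event $E$.

The density of a trajectory is $e^{-n(t-s)}$ times the product of the intensities of its utterances. The intensity of a non-hidden utterance is determined by the record. The intensity of a hidden utterance at time $r$ with parent $\tau$ is the slow rate of $\tau$ divided by $n-1$. This equals $q_r(\tau)$ times a factor determined by the record. So, given the record, the hidden parents are independent samples from the laws $q_r$, conditioned on $E$.

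Now trace back the lines of descent of the involved copies, one parent at a time, until they leave the window. This exploration inspects exactly the parents of the exposed copies, and it determines whether $E$ holds. The parents it does not inspect therefore keep their product law. ∎

A window $(s,t]$ with $s\ge t_0$ and $t-s\le2W$ is *tame* if the following conditions hold.

- **(T1)** Throughout $[s,t]$, vocabulary sizes and ages of living marked copies are at most $M$, and the number of living marked copies is between $L/2$ and $24A\sqrt n$.
- **(T2)** Every marked copy has $|Q(\sigma)|\le A$, counting only utterances in the window.
- **(T3)** Every subinterval of length at most $\theta$ contains at most $A^{10}\theta$ slow marked utterances.
- **(T4)** At most $A^{c_0}$ copies are exposed.

Here $c_0$ is an absolute constant, fixed in the next proof. Tameness is $\mathcal G$-measurable.

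**Claim 5.4.** *W.h.p., for $w=w^*$ and every $v\ne w^*$, all windows $(s,t]$ with $t_0\le s<t<\zeta$ and $t-s\le2W$ are tame. Moreover, (T2) and (T4) hold for all windows $(s_0,t]$ with $t\le t_0+W$ and $t<\zeta$.*

*Proof.* Lemma 5.1 gives (T1), and Claim 5.2(a) gives (T2). After $t_0$, the total slow rate of the marked copies is at most $24A\sqrt n/L=48A^9$, so (2) gives (T3).

By (T2), (T3) and Lemma 4.2(a), in either kind of window only $\tilde O(\sqrt n)$ marked copies are ever alive. They are spoken $\tilde O(\sqrt n)$ times by Lemma 2.1(a). Each such utterance is special with probability $\tilde O(n^{-1/2})$. So by (2) there are $\tilde O(1)$ special utterances. Each involves at most five copies, and by Claim 5.2(b) each of these has $\tilde O(1)$ ancestors born in the window. This gives (T4) for a suitable $c_0$. ∎

### 5.3 Drift and variance

The *backward walk* of a window $(s,t]$ moves on the marked copies as follows.

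- From a copy born in a quick utterance of the window, it moves to the parent.
- From a copy born in a slow utterance at time $r>s$, it *jumps at time $r$* to a fresh sample from $q_r$.
- It stops when it reaches a copy born at or before time $s$. That copy is alive at time $s$.

The law of the walk is determined by $\mathcal F_s$ and the record. Let $h(\sigma)$ be the expected label of the final copy when the walk starts at $\sigma$.

**Lemma 5.5 (Backward walk).** *Let $s\ge t_0$, and suppose that $(s,t]$ satisfies (T1)–(T3).*

*(a) From any start, the walk visits a given copy after having made at least one jump with probability at most $R$. So, from a starting law $\mu$, it visits a given copy with probability at most $A\max\mu+R$.*

*(b) If $\sigma$ and $\sigma'$ are each alive at some time in $[s+W,t]$, then $|h(\sigma)-h(\sigma')|\le1/n$.*

*Proof.* All slow rates lie in $[1/M,1/L]$. So (T1) gives, for every marked copy $\tau$ alive just before $r$,
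$$A^{-28}/\sqrt n\le q_r(\tau)\le A^{35}/\sqrt n.\tag{6}$$

(a) Let $I$ be an interval of length $\theta$. A jump at a time in $I$ is followed by another jump in $I$ only if it lands in $Q(f)$ for some $f$ born in a slow utterance in $I$. By (T2) and (T3), these sets contain at most $2A^{11}\theta$ copies. By (6), such a landing has probability at most $2/A\le1/2$. So the expected number of jumps in $I$ is at most 2.

The walk visits $\sigma$ only if it starts in $Q(\sigma)$ or some jump lands in $Q(\sigma)$. The first event has probability at most $A\max\mu$. The members of $Q(\sigma)$ live within an interval of length $AM=A^{66}\theta$. The walk makes at most $4A^{66}$ jumps in that interval in expectation, and each lands in $Q(\sigma)$ with probability at most $A^{36}/\sqrt n$. The product of these two bounds is at most $R$.

(b) Let $\mathrm{osc}(r)$ be the oscillation of $h$ over the marked copies alive at some time in $[r,t]$. We show that, for $s\le r\le t-2AM$,
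$$\mathrm{osc}(r+2AM)\le(1-A^{-131})\,\mathrm{osc}(r).\tag{7}$$

Take $\sigma$ and $\sigma'$, each alive at some time in $[r+2AM,t]$. By (T1) and (T2), their chains of quick steps go back at most $AM$ time units. So these chains end at copies $f$ and $f'$ born in slow utterances at times $r_1,r_2>r$, and we may assume $r_1\le r_2$. Then
$$h(\sigma)=h(f)=\sum_\tau q_{r_1}(\tau)h(\tau),\qquad h(\sigma')=h(f')=\sum_\tau\nu(\tau)h(\tau),$$
where $\nu$ is the law of the first copy born before $r_1$ on the walk from $f'$. That copy is alive just before $r_1$. The walk from $f'$ begins with a jump, so $\nu\le R$ by (a). Hence (6) gives $q_{r_1}\ge A^{-131}\nu$.

It follows that $h(f)=A^{-131}h(f')+(1-A^{-131})y$, where $y$ is an average of values of $h$ on copies alive just before $r_1$. This proves (7). Since $\mathrm{osc}(s)\le1$ and $W/(2AM)\ge A^{132}/2$, iterating (7) proves (b). ∎

For a window $(s,t]$ with $s\ge t_0$, let $\mu_{s,t}$ be the law of the final copy when the walk starts from a uniformly random marked copy alive at time $t$. Under (T1)–(T3), both this uniform law and $\mu_{s,t}$ have maximum at most $2R$, by Lemma 5.5(a). For a law $\mu$ and a function $\phi$ on copies, write $\mu\phi=\sum_\sigma\mu(\sigma)\phi(\sigma)$.

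**Lemma 5.6 (Drift and variance).** *There is $K=\tilde O(1)$ with the following property. Let $\mu$ be a $\mathcal G$-measurable law on the marked copies alive at some time in $[s,t]$. On the event that $(s,t]$ is tame and $\max\mu\le2R$,*
$$\big|\mathbf E[\mu x\mid\mathcal G]-\mu h\big|\le Kn^{-1/2},\qquad\mathbf P\big(|\mu x-\mu h|>Kn^{-1/4}\ \big|\ \mathcal G\big)\le2e^{-\ell^2/2}.$$

*Proof.* Let the *guided* walk be the backward walk, modified to move to the true parent whenever it is at an exposed copy. Every copy born in a special utterance is exposed. So by Lemma 5.3, given $\mathcal G$, the true line of descent of a $\mu$-random copy is distributed as the guided walk. Hence $\mathbf E[\mu x\mid\mathcal G]$ is the expected final label of the guided walk started from $\mu$.

The two walks can be coupled to agree until they meet an exposed copy. By Lemma 5.5(a) and (T4), they meet one with probability at most $3AR\cdot A^{c_0}=\tilde O(n^{-1/2})$. This proves the first bound.

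For the second bound, reveal the parents of the unexposed hidden copies in order of birth, and consider the Doob martingale of $\mu x$. Just before the parent of $f$ is revealed, the labels of all older marked copies are known. Revealing it determines $x(f)$. This changes the conditional expectation by at most the probability that the guided walk visits $f$.

Once the guided walk meets an exposed copy, it visits only exposed copies until it leaves the window. So that probability is at most the corresponding one for the backward walk, which is at most $3AR$. By (T3), the martingale has $\tilde O(\sqrt n)$ steps. Azuma's inequality bounds its deviation by $\tilde O(R\,n^{1/4})=\tilde O(n^{-1/4})$, except with probability $2e^{-\ell^2/2}$. ∎

Let $\rho_v=N_v/(N_v+N_{w^*})$ be the share of $v$ against $w^*$. We must still rule out that, at time $t_0$, the copies of one word are systematically better placed than those of the other. Call the times $t_0+i/n$, for integers $i\ge0$, *grid times*.

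**Lemma 5.7 (Entering Phase III).** *W.h.p., for $w=w^*$, every $v\ne w^*$, and every grid time $t\in(t_0,t_0+W]$ with $t<\zeta$,*
$$|\mu_{t_0,t}\,x-\rho_v(t_0)|\le4A^{-13}.$$

*Proof.* Fix $v$, $w$ and $t$, and let $\mathcal G$ refer to the longer window $(s_0,t]$. The law $\mu=\mu_{t_0,t}$ is $\mathcal G$-measurable. So is the event that all of the following hold:

- $\max\mu\le2R$;
- the window $(s_0,t]$ satisfies (T2) and (T4);
- $B_v(r)+B_w(r)\le2Ar$ for $r=s_0$ and $r=t_0$.

We work on this event. By Lemma 4.2 and Claim 5.4, w.h.p. it holds in all the cases of the statement.

Each marked copy alive at $t_0$ lies in $Q(f)$ for exactly one $f$ that is alive at $s_0$ or born in a slow utterance in $(s_0,t_0]$. Thus $\mu x=\sum_f\mu_f\,x(f)$, where $\mu_f=\mu(Q(f))\le2AR$. The copies $f$ that are alive at $s_0$ or exposed have total weight at most
$$2AR\,(2As_0+A^{c_0})=\tilde O(n^{-1/10}).$$

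Every other $f$ is hidden and unexposed. Let $r_f$ be its birth time. By Lemma 5.3, given $\mathcal G$ and the earlier parents, $x(f)$ has mean
$$\pi_f=\frac{\lambda_v(r_f-)}{\lambda_v(r_f-)+\lambda_w(r_f-)}.$$
There are at most $2At_0$ such copies. By Azuma's inequality, w.h.p. the sum of $\mu_f(x(f)-\pi_f)$ over them is $\tilde O(n^{-1/4})$ in absolute value.

Finally, for $w=w^*$ we have $N_w(t_0)/t_0\ge1/2$. So Lemma 4.2(c) gives $|\pi_f-\rho_v(t_0)|\le3A^{-13}$ for all these $f$. ∎

### 5.4 The pruned process

Fix $v\ne w$, and let $t_j=t_0+jW$. Define the *weighted share*
$$Z_j=\mu_{t_j,t_{j+1}}\,x,$$
with $Z_j=0$ if no marked copy is alive at $t_{j+1}$. It weights each marked copy alive at $t_j$ by its influence on the next window.

Lemma 5.6 controls the increments of $Z_j$ only in tame windows. In the spirit of [4], we remove all other increments and study the *pruned* ones,
$$\xi_j=(Z_{j+1}-Z_j)\,\mathbf 1\{(t_j,t_{j+2}]\text{ is tame}\}.$$

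**Lemma 5.8.** *There is an absolute constant $c_1$ such that $J=\lfloor\sqrt n/A^{c_1}\rfloor$ satisfies $t_{J+1}\le n/2$ and, w.h.p., for all pairs of words and all $j\le J$,*
$$\Big|\sum_{i<j}\xi_i\Big|\le A^{-13}.$$

*Proof.* Let $\mathcal G$ and $h$ refer to the window $(t_j,t_{j+2}]$, and suppose that this window is tame. The law $\mu=\mu_{t_{j+1},t_{j+2}}$ is $\mathcal G$-measurable and has maximum at most $2R$. It is supported on copies alive at $t_{j+1}$, and $\mu x=Z_{j+1}$.

On the other hand, $Z_j$ is the uniform average of $h$ over the marked copies alive at $t_{j+1}$. So $Z_j$ is $\mathcal G$-measurable, and $|\mu h-Z_j|\le1/n$ by Lemma 5.5(b). Since $\mathcal F_{t_j}\subseteq\mathcal G$, Lemma 5.6 yields
$$\big|\mathbf E[\xi_j\mid\mathcal F_{t_j}]\big|\le2Kn^{-1/2},\qquad\mathbf P\big(|\xi_j|>2Kn^{-1/4}\mid\mathcal F_{t_j}\big)\le2e^{-\ell^2/2}.$$

Replace $\xi_j$ by 0 whenever $|\xi_j|>2Kn^{-1/4}$. W.h.p. this changes no term, and the conditional means remain at most $3Kn^{-1/2}$ in absolute value.

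Each $\xi_j$ is $\mathcal F_{t_{j+2}}$-measurable. So, after centering, the terms with even index form a martingale difference sequence, and so do the terms with odd index. By Azuma's inequality, w.h.p. all the partial sums are at most
$$3KJn^{-1/2}+8K\ell\,n^{-1/4}\sqrt J\le3KA^{-c_1}+8K\ell A^{-c_1/2}$$
in absolute value. Since $K=\tilde O(1)$ does not depend on $c_1$, a large enough $c_1$ gives both claims. ∎

### 5.5 Removing the pruning

*Proof of Theorem 3.2.* We work on the event that all the high-probability statements above hold. This includes the second bound of Lemma 5.6 for all pairs of words and all tame windows with grid endpoints, with $\mu$ uniform on the marked copies alive at the right endpoint.

Take $w=w^*$ and $v\ne w^*$, and let $t\le t_J$ be a grid time with $t_0<t<\zeta$. By Claim 5.4, all windows of length at most $2W$ in $[t_0,t]$ are tame. In particular, no increment has been pruned up to time $t$. We claim that
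$$|\rho_v(t)-\rho_v(t_0)|\le A^{-12}.\tag{8}$$

Suppose first that $t\le t_1$. Lemma 5.6 for the window $(t_0,t]$ gives $|\rho_v(t)-\mu_{t_0,t}\,x|\le Kn^{-1/4}$. Then Lemma 5.7 gives (8).

Suppose now that $t\in(t_{j+1},t_{j+2}]$ with $j\ge0$. Lemmas 5.6 and 5.5(b) for the window $(t_j,t]$ give $|\rho_v(t)-Z_j|\le Kn^{-1/4}+1/n$. Moreover, $Z_j=Z_0+\sum_{i<j}\xi_i$. Then Lemma 5.8 and Lemma 5.7, applied at time $t_1$, give (8).

Next we pass from shares to frequencies. Put $y_v=N_v/N_{w^*}$, which equals $\rho_v/(1-\rho_v)$ for $v\ne w^*$. Since $\rho_v(t_0)\le1/2$, inequality (8) shows that each $y_v$ changes by at most $8A^{-12}$ between $t_0$ and $t$. The same holds for the average $\bar y=\frac1n\sum_vy_v=\bar m/N_{w^*}$.

At time $t_0$ we have $y_v\le1$ and $\bar y=1/p_{w^*}\ge1/(2A)$. As $N_v/\bar m=y_v/\bar y$, we obtain, for every word $v$,
$$|N_v(t)/\bar m(t)-p_v|\le100A^2\cdot A^{-12}\le\eta/2.\tag{9}$$
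This bound is trivial for $t=t_0$.

Finally, suppose that $\zeta\le t_J$, and let $t$ be the last grid time before $\zeta$. By (2), at most $3\ell^2$ interactions occur in $(t,\zeta]$. Each changes $N_v$ and $\bar m$ by at most 2, and $\bar m(t)\ge0.9L$. So every ratio $N_v/\bar m$ changes by $\tilde O(n^{-1/2})$ between $t$ and $\zeta$. Together with (9), this contradicts the definition of $\zeta$.

Hence $\zeta>t_J\ge n/\ln^Cn$ for a suitable constant $C$. The theorem follows from the definition of $\zeta$ and Lemmas 2.1(b) and 5.1, after increasing $C$ if necessary. ∎

*Proof of Theorem 3.1.* Consensus requires $N_v=n$ for some word $v$. By Lemma 4.2(a) and Theorem 3.2, w.h.p. every $N_v$ is $\tilde O(\sqrt n)$ up to time $n/\ln^Cn$. By (2), at least $n^2/(3\ln^Cn)$ interactions occur by that time. Replacing $C$ by $C+1$ completes the proof. ∎

## 6 Conclusions

The $n^{3/2}$ law for the consensus time of the Naming Game is false. The vocabularies do fill up on that time scale, up to logarithmic factors. The process then enters a plateau that lasts for at least $n^2/\mathrm{polylog}\,n$ interactions.

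A matching upper bound remains open. Our argument bounds the size of the drift but does not determine its sign.

The following heuristic, which we have not proved, suggests the exact order. A success places two copies of a word in vocabularies of size one. Each of them is spoken about $\frac12\ln n$ times, whereas a typical copy is spoken about once. The speaking rate $k$ of a popular word should therefore grow at a speed of order $k^2\ln n/n$. The largest initial rate should be of order $\ln n$, which leads to a blow-up at a time of order $n/\ln^2n$. We conjecture that this is the order of the consensus time.

For $10^2\le n\le10^5$, the quantities $n/\ln^2n$ and $\sqrt n$ differ by a factor of less than 3. This may explain why simulations indicated the exponent $3/2$. It also suggests that the oscillation reported in [1, 2] is the beginning of a crossover to the true exponent.

## Appendix: Useful inequalities

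### A.1 Counting processes

By the random time-change theorem, a counting process with unit jumps and an intensity can be written as $Y([0,t])=\Pi(\hat Y([0,t]))$, where $\Pi$ is a unit-rate Poisson process, possibly on an enlarged probability space. A Poisson variable $X$ with mean $m$ satisfies
$$\mathbf P(|X-m|\ge y)\le2\exp\Big(-\frac{y^2}{2(m+y)}\Big).$$
For $y=(\ell\sqrt m+\ell^2)/2$, the right-hand side is $e^{-\Omega(\ell^2)}$. Apply this to the increments of $\Pi$ over all intervals with integer endpoints in $[0,n^2+1]$. Rounding the endpoints of an arbitrary interval changes its length by at most 2, which gives the first inequality in (2). The other two follow from $\ell\sqrt m\le(m+\ell^2)/2$.

### A.2 The Azuma–Hoeffding inequality

If $D_1,\dots,D_J$ are martingale differences with $|D_i|\le d$, then for every $y>0$,
$$\mathbf P\Big(\max_{j\le J}\Big|\sum_{i\le j}D_i\Big|\ge y\,d\sqrt J\Big)\le2e^{-y^2/2}.$$
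We use it with $y=\ell$. Hoeffding's inequality is the case of independent terms.
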